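\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1.}\enspace}

\begin{document}

\title[On the instability of nonlocal Delaunay sets in $\R^2$]{On the instability of nonlocal Delaunay sets in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic, doubly symmetric planar sets with constant nonlocal mean curvature of order $\alpha\in(0,1)$. For $\alpha$ close to $1$, we prove that straight bands are the only ones that can be stable under area-preserving variations, with no assumption on the size or the shape of the set. For every $\alpha\in(0,1)$, we prove the same among the sets whose slope is at most $5/4$, and among those whose largest width is at most twice the smallest.

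Bruera obtained this conclusion for $\alpha$ close to $1$ and small $C^{1,\beta}$ perturbations of a band. We remove each of these two hypotheses, though not both at once. The main tool is a comparison of the set with its translate by half a period.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the stability of periodic planar sets with constant nonlocal mean curvature (NMC). Fix $\alpha\in(0,1)$ and put $K(z)=|z|^{-2-\alpha}$ for $z\in\R^2$. Given a positive, even, $2\pi$-periodic function $u$, of class $C^{1,\beta}$ for some $\beta>\alpha$, let
\[
E_u=\{(z_1,z_2)\in\R^2:|z_2|<u(z_1)\}.
\]
We call $E_u$ a \emph{nonlocal Delaunay set}, with generatrix $u$, if
\[
H_\alpha[E_u](x)=\mathrm{PV}\int_{\R^2}\{\chi_{E_u^c}(y)-\chi_{E_u}(y)\}K(x-y)\,dy
\]
takes the same value at all $x\in\partial E_u$. These sets are the critical points, at fixed area per period, of the periodic nonlocal perimeter
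\[
\mathcal P_\alpha[E]=\int_{E\cap\{|x_1|<\pi\}}\int_{E^c}K(x-y)\,dy\,dx .
\]
As in \cite{Bru}, such a set is \emph{stable} if the second variation of $\mathcal P_\alpha$ is nonnegative along all periodic variations that preserve the area per period and the two reflection symmetries. A set that is unstable in this sense is also unstable for any larger class of variations.

For the classical perimeter, the corresponding question concerns surfaces of revolution in $\R^n$ with $n\ge3$. There, unduloids of every amplitude are unstable when $n=3$, by the work of Athanassenas \cite{Ath} and Vogel \cite{Vog}, and when $n\le8$, by that of Pedrosa and Ritor\'e \cite{PR}. Those proofs rely on the ordinary differential equation solved by the generatrix, a tool that is missing in the nonlocal problem.

The simplest nonlocal Delaunay sets are the straight bands $u\equiv R$. A band is stable exactly when $R\ge R_1$, for a certain radius $R_1=R_1(\alpha)$; see \cite[Theorem 1.3]{CCM} and \cite[Proposition 3.5]{Bru}. Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW} found non-straight examples bifurcating from the band of radius $R_1$. Bruera \cite{Bru} constructed a branch $E_m(a)$ of such \emph{near-cylinders} at each radius $R_1/m$, with $a$ the amplitude. He proved in \cite[Theorem 1.5]{Bru} that $E_m(a)$ is unstable for small $a\neq0$ if $m\ge2$, and also if $m=1$ and $\alpha$ is close to $1$. Two questions are left open there. One is the instability of the first branch for the remaining values of $\alpha$, for which he gives numerical evidence. The other is whether stability can be regained at large amplitude.

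\subsection{Main results}
Our first theorem holds for all $\alpha$ and involves no small parameter.

\begin{theorem}\label{thm:all}
Let $\alpha\in(0,1)$, and let $E_u$ be a nonlocal Delaunay set that is not a straight band. Then $E_u$ is unstable in each of the following cases:
\begin{enumerate}
\item $u$ is not monotone in $[0,\pi]$;
\item $\max|u'|\le 5/4$;
\item $\max u\le 2\min u$.
\end{enumerate}
\end{theorem}

The second is a complete classification for $\alpha$ close to $1$.

\begin{theorem}\label{thm:near1}
There is an absolute constant $\alpha_0\in(0,1)$ such that, for every $\alpha\in[\alpha_0,1)$, a nonlocal Delaunay set is stable if and only if it is a straight band of radius $R\ge R_1$.
\end{theorem}

Thus the second question has a negative answer for $\alpha\ge\alpha_0$, whether or not the set lies on a bifurcating branch. The first question is settled by case \textit{(3)} of Theorem \ref{thm:all}. That case also extends \cite[Corollary 1.7]{Bru} to all $\alpha$, and replaces its small $C^{1,\beta}$ neighbourhood by an explicit $L^\infty$ one.

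\begin{corollary}\label{cor:flat}
Let $\alpha\in(0,1)$ and $R>0$. A stable nonlocal Delaunay set $E_u$ with $\|u-R\|_{L^\infty}\le R/3$ is a straight band of radius at least $R_1$. In particular, for every $\alpha\in(0,1)$, the near-cylinders $E_1(a)$ are unstable for all small $a\ne0$.
\end{corollary}

\begin{remark}\label{rem:open}
We expect Theorem \ref{thm:near1} to hold for every $\alpha\in(0,1)$, but we do not prove this. A counterexample would need to have $\alpha<\alpha_0$ and a generatrix that is monotone in $[0,\pi]$, with $\max|u'|>5/4$ and $\max u>2\min u$. We do not know whether any nonlocal Delaunay set, stable or not, is that steep. For comparison, the cone $\{|z_2|<|z_1|\}$, which has zero NMC and is the natural model for a closing neck, has slope $1$.
\end{remark}

The proofs do not use bifurcation theory. The translate $\tilde u=u(\cdot+\pi)$ solves the same equation as $u$, and we take $v=\tilde u-u$ as a test function. After subtracting the two equations, the second variation becomes the error in the trapezoidal rule for $K$ in the vertical variable. The part of this error coming from the interaction between the two components of $\partial E_u$ has the right sign for every monotone $u$. The part coming from the interaction of each component with itself has the right sign when the slope is at most $5/4$. The slope is then estimated through a maximum principle for $u'$.

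This argument has a local precedent. Laugesen and Pugh \cite{LP} proved that periodic steady states of thin film equations are unstable under a convexity condition on the coefficients, by testing with the second derivative of the solution. Our test function can be seen as a finite difference counterpart of theirs. For case \textit{(1)} we combine the classical argument with the nodal intervals of $u'$ with the reflection positivity of Riesz kernels. The latter was used to prove symmetry results by Lopes and Mari\c{s} \cite{LM} and by Frank and Lieb \cite{FL}.

Regarding global minimizers of $\mathcal P_\alpha$, Cabr\'e, Csat\'o, and Mas \cite{CCM} proved that they exist, and that they are symmetric and monotone in half a period. For small volume they are close in measure to arrays of balls, by \cite{DDDV}. For large volume, Seo has recently shown that they are straight bands \cite{Seo1}, and straight cylinders in higher dimensions \cite{Seo2}. These results rest on energy comparisons and do not exclude other stable sets, or other local minimizers. Our theorems apply to those, and place no restriction on the area.

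Section \ref{sec:second} collects the facts we need on the second variation. Section \ref{sec:mono} shows that stable sets are monotone in half a period, and Section \ref{sec:moderate} contains the comparison with the translate. In Section \ref{sec:slope} we estimate the slope and complete the proofs.

\section{On the second variation at a nonlocal Delaunay set}\label{sec:second}

For a $2\pi$-periodic function $v$ we write $\delta_\pm v=v(s)\pm v(t)$. A double integral without limits means
\[
\iint F=\int_{-\pi}^{\pi}ds\int_\R dt\,F(s,t).
\]
All our integrands satisfy $F(s+2\pi,t+2\pi)=F(s,t)$, so exchanging $s$ and $t$ does not change the integral. We denote by $\mathscr H$ the space of $2\pi$-periodic functions of class $H^{(1+\alpha)/2}$, and we set
\[
G(x,y)=\int_0^yK(x,\tau)\,d\tau,\qquad c_\alpha=\int_\R K(x,1)\,dx\in[2,\pi].
\]
Given a generatrix $u$, let $K_\pm(s,t)=K(s-t,\delta_\pm u)$ and
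\begin{equation}\label{eq:Q}
Q_u(v,w)=\frac12\iint\big\{\delta_-v\,\delta_-w\,K_--\delta_+v\,\delta_+w\,K_+\big\},\qquad Q_u(v)=Q_u(v,v).
\end{equation}
This is a bounded symmetric bilinear form on $\mathscr H$.

\begin{lemma}[{\cite[Lemma 4.1]{CFSW}, \cite[Lemmas 2.1 and 3.4]{Bru}}]\label{lem:known}
Let $E_u$ be a nonlocal Delaunay set with NMC equal to $h$. Then
\begin{equation}\label{eq:EL}
N_-(s)+N_+(s)=h/2\qquad\text{for all }s\in\R,
\end{equation}
where
\[
N_-(s)=\mathrm{PV}\int_\R G(s-t,\delta_-u)\,dt,\qquad N_+(s)=\int_\R\{G(s-t,+\infty)-G(s-t,\delta_+u)\}\,dt .
\]
Moreover, $E_u$ is stable if and only if $Q_u(v)\ge0$ for every even $v\in\mathscr H$ with $\int_{-\pi}^\pi v=0$.
\end{lemma}

In \cite{Bru} the criterion is stated for $C^1$ functions, in terms of the linearization of the NMC operator. Symmetrizing in $s$ and $t$ gives \eqref{eq:Q}, and the criterion extends to $\mathscr H$ by density.

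Since $\beta>\alpha$, the principal value in $N_-$ converges uniformly in $s$. Hence, for every periodic Lipschitz function $\psi$,
\begin{equation}\label{eq:sym}
\int_{-\pi}^\pi\psi N_-\,ds=\frac12\iint\delta_-\psi\;G(s-t,\delta_-u).
\end{equation}
Evaluating \eqref{eq:EL} at a maximum point of $u$ shows that $h>0$.

We will also use the periodized kernel $\Pi(x,y)=\sum_{k\in\Z}K(x+2\pi k,y)$.

\begin{lemma}\label{lem:odd}
Let $f(s,t)$ and $y(s,t)$ be $2\pi$-periodic in each variable. Assume that $f$ is odd and $y$ is even in each variable, and that $f\ge0$ in $(0,\pi)^2$. Then $\iint f\,K(s-t,y)\ge0$, provided that the integral converges absolutely.
\end{lemma}

\begin{proof}
The kernel $K$ is a positive superposition of Gaussians, and the periodic heat kernel is even and decreasing in $[0,\pi]$ (see \cite{CCM} for a proof). So $\Pi(x,y)$ is a nonincreasing function of $\operatorname{dist}(x,2\pi\Z)$. For $s,t\in(0,\pi)$ we have $|s-t|\le\operatorname{dist}(s+t,2\pi\Z)$, and therefore
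\[
\iint f\,K(s-t,y)=2\int_0^\pi\!\!\int_0^\pi f\,\{\Pi(s-t,y)-\Pi(s+t,y)\}\,ds\,dt\ge0.\qedhere
\]
\end{proof}

The next lemma contains the two consequences of translation invariance that we need. We use difference quotients, so that no regularity theory is required.

\begin{lemma}\label{lem:der}
Let $E_u$ be a nonlocal Delaunay set, and let $M=\max u'=\max|u'|$.
\begin{enumerate}
\item We have $u'\in\mathscr H$ and $Q_u(u',w)=0$ for all $w\in\mathscr H$.
\item There is a point $s_0$ with $u'(s_0)=M$ such that, writing $y_0=u(s_0)$,
\begin{equation}\label{eq:MP}
\int_\R(M-u'(t))K_-(s_0,t)\,dt\le\int_\R(M+u'(t))K_+(s_0,t)\,dt
\end{equation}
and
\begin{equation}\label{eq:source}
\int_\R u'(t)K_+(s_0,t)\,dt\le\int_{\min u}^{\max u}(y_0+y)^{-2-\alpha}\,dy .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau>0$, let $q_\tau=(u(\cdot+\tau)-u)/\tau$. Subtracting the equations for $u(\cdot+\tau)$ and $u$, we get
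\begin{equation}\label{eq:dq}
\mathrm{PV}\int_\R\delta_-q_\tau\,K_-^\tau\,dt=\int_\R\delta_+q_\tau\,K_+^\tau\,dt,
\end{equation}
where $K^\tau_\pm=\int_0^1K\big(s-t,\delta_\pm(u+\theta\tau q_\tau)\big)\,d\theta$. These kernels are symmetric and converge pointwise to $K_\pm$ as $\tau\downarrow0$. With constants independent of $\tau$, they satisfy
\[
c|s-t|^{-2-\alpha}\le K_-^\tau\le|s-t|^{-2-\alpha},\qquad K_+^\tau\le C(1+|s-t|)^{-2-\alpha}.
\]

Testing \eqref{eq:dq} with $q_\tau$ shows that $q_\tau$ is bounded in $\mathscr H$. Hence $u'\in\mathscr H$, and $q_\tau=\int_0^1u'(\cdot+\theta\tau)\,d\theta$ tends to $u'$ in $\mathscr H$. Testing with a smooth $w$ and letting $\tau\downarrow0$ gives \textit{(1)}.

Next, evaluate \eqref{eq:dq} at a maximum point of $q_\tau$ in $[-\pi,\pi]$. There the integrand on the left is nonnegative. Along a subsequence these points converge to a maximum point $s_0$ of $u'$, and \eqref{eq:MP} follows from Fatou's lemma on the left and dominated convergence on the right.

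Finally, the function $t\mapsto\int_{\min u}^{u(t)}K(t-s_0,y_0+y)\,dy$ vanishes at $\pm\infty$. Integrating its derivative over $\R$, we obtain
\[
\int_\R u'(t)K_+(s_0,t)\,dt=-\int_\R\int_{\min u}^{u(t)}K_{z_1}(t-s_0,y_0+y)\,dy\,dt .
\]
Here $-K_{z_1}$ has the sign of $t-s_0$. We may thus discard the region $t<s_0$ and replace $u(t)$ by $\max u$ in the rest. Integrating in $t$ then gives \eqref{eq:source}.
\end{proof}

\section{On the monotonicity of stable sets}\label{sec:mono}

In this section we prove case \textit{(1)} of Theorem \ref{thm:all}. The nodal intervals of $u'$ provide an odd function on which $Q_u$ is nonpositive. We show that $Q_u$ strictly decreases when this function is replaced by its even counterpart.

\begin{proposition}\label{prop:mono}
Let $\alpha\in(0,1)$. The generatrix of a stable nonlocal Delaunay set is monotone in $[0,\pi]$.
\end{proposition}

\begin{proof}
Suppose that the positive and negative parts $q_1,q_2\ge0$ of $u'|_{(0,\pi)}$ are both nontrivial. Set $A=\int_0^\pi q_2$ and $B=\int_0^\pi q_1$. Then $w=Aq_1-Bq_2$ is not identically zero, and $\int_0^\pi w=0$.

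The functions $q_1$, $q_2$, and $w$ belong to $H^{(1+\alpha)/2}(0,\pi)$. They are bounded by $C\min\{s,\pi-s\}^\beta$, because $u'(0)=u'(\pi)=0$. Since $2\beta>\alpha$, their even and odd periodic extensions belong to $\mathscr H$. Let $w_e$ and $w_o$ be the even and odd extensions of $w$, and let $\phi_i$ be the odd extension of $q_i$.

\proofstep{Step 1. We have $Q_u(w_o)\le0$}
Since $u'=\phi_1-\phi_2$, Lemma \ref{lem:der} gives $Q_u(\phi_1)=Q_u(\phi_2)=Q_u(\phi_1,\phi_2)$. Using also that $\phi_1\phi_2\equiv0$, we find
\[
Q_u(w_o)=(A-B)^2Q_u(\phi_1,\phi_2)=-(A-B)^2\iint\phi_1(s)\phi_2(t)(K_-+K_+).
\]
The integral converges absolutely, as $|\phi_1(s)\phi_2(t)|\le|\delta_-\phi_1||\delta_-\phi_2|$. It is nonnegative by Lemma \ref{lem:odd}.

\proofstep{Step 2. We have $Q_u(w_e)<Q_u(w_o)$}
Since $w_e^2=w_o^2$, only the mixed terms in \eqref{eq:Q} contribute to the difference, and
\begin{equation}\label{eq:eo}
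Q_u(w_o)-Q_u(w_e)=4\int_0^\pi\!\!\int_0^\pi w(s)w(t)\{\Pi(s+t,\delta_-u)+\Pi(s+t,\delta_+u)\}\,ds\,dt .
\end{equation}
For $\zeta=x+iy$ with $x>0$, write $K(x,y)=\zeta^{-1-\alpha/2}\,\bar\zeta^{-1-\alpha/2}$ and express each factor as a Laplace transform. This yields
\[
K(x,y)=c\int_0^\infty\!\!\int_0^\infty e^{-(\lambda+\mu)x}\cos((\lambda-\mu)y)\,(\lambda\mu)^{\alpha/2}\,d\lambda\,d\mu,\qquad c=\Gamma(1+\alpha/2)^{-2}.
\]
In $\Pi(s+t,\cdot)$ the horizontal distances are $s+t+2\pi k$ and $(\pi-s)+(\pi-t)+2\pi k$, with $k\ge0$. Hence the right-hand side of \eqref{eq:eo} equals
\[
8c\int_0^\infty\!\!\int_0^\infty\frac{(\lambda\mu)^{\alpha/2}}{1-e^{-2\pi(\lambda+\mu)}}\,\{I_0(\lambda,\mu)^2+I_\pi(\lambda,\mu)^2\}\,d\lambda\,d\mu,
\]
where
\[
I_\ell(\lambda,\mu)=\int_0^\pi w(s)\,e^{-(\lambda+\mu)|s-\ell|}\cos((\lambda-\mu)u(s))\,ds .
\]
Fubini's theorem applies because $|w(s)w(t)|\,\Pi(s+t,0)$ is integrable in $(0,\pi)^2$. The function $I_0$ is continuous, and $I_0(\lambda,\lambda)$ is the Laplace transform of $w$ at $2\lambda$. So $I_0\not\equiv0$, and \eqref{eq:eo} is positive.

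\medskip
Thus $w_e$ is even, has zero mean, and satisfies $Q_u(w_e)<0$. This contradicts stability.
\end{proof}

Translating by $\pi$ if necessary, we may always take a monotone generatrix to be nondecreasing in $[0,\pi]$.

\section{On the instability of sets with moderate slope}\label{sec:moderate}

The goal of this section is the following result.

\begin{proposition}\label{prop:moderate}
Let $\alpha\in(0,1)$, and let $E_u$ be a nonlocal Delaunay set with $u$ nonconstant and nondecreasing in $[0,\pi]$. If $\max|u'|\le5/4$, then
\[
Q_u\big(u(\cdot+\pi)-u\big)<0 .
\]
In particular, $E_u$ is unstable.
\end{proposition}

Throughout the section $u$ is nonconstant and nondecreasing in $[0,\pi]$, and
\[
\tilde u(s)=u(s+\pi)=u(\pi-s),\qquad v=\tilde u-u .
\]
The function $\tilde u$ is even and nonincreasing in $[0,\pi]$. The function $v$ is even and satisfies $v(\cdot+\pi)=-v$, so it has zero mean.

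\subsection{An expression for the second variation}
Define
\[
T(x;A,B)=(A-B)^2\{K(x,A)+K(x,B)\}-2(A-B)\{G(x,A)-G(x,B)\}.
\]
It is symmetric in $A$ and $B$. Two integrations by parts show that, for $A\ge B$,
\begin{equation}\label{eq:trap}
T(x;A,B)=(A-B)\int_B^A(A-y)(y-B)K_{z_2z_2}(x,y)\,dy .
\end{equation}

\begin{lemma}\label{lem:identity}
We have
\[
4Q_u(v)=\iint T(s-t;\delta_-\tilde u,\delta_-u)-\iint T(s-t;\delta_+\tilde u,\delta_+u).
\]
\end{lemma}

\begin{proof}
Translating $s$ and $t$ by $\pi$ gives $Q_u(v)=Q_{\tilde u}(-v)=Q_{\tilde u}(v)$. Hence
\begin{align*}
4Q_u(v)={}&\iint(\delta_-v)^2\{K(s-t,\delta_-\tilde u)+K(s-t,\delta_-u)\}\\
&-\iint(\delta_+v)^2\{K(s-t,\delta_+\tilde u)+K(s-t,\delta_+u)\}.
\end{align*}
Both $\tilde u$ and $u$ solve \eqref{eq:EL} with the same $h$. We subtract these equations, multiply by $v$, integrate, and symmetrize as in \eqref{eq:sym}. The result is
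\[
\iint\delta_-v\,\{G(s-t,\delta_-\tilde u)-G(s-t,\delta_-u)\}=\iint\delta_+v\,\{G(s-t,\delta_+\tilde u)-G(s-t,\delta_+u)\}.
\]
Since $\delta_\pm v=\delta_\pm\tilde u-\delta_\pm u$, the two identities together give the claim.
\end{proof}

\subsection{The interaction between the two boundary curves}
The function $K_{z_2z_2}$ changes sign, and the second integrand in Lemma \ref{lem:identity} is in general negative for large $|s-t|$. Its integral is nevertheless positive. No bound on the slope is needed for this.

\begin{lemma}\label{lem:cross}
We have $\iint T(s-t;\delta_+\tilde u,\delta_+u)>0$.
\end{lemma}

\begin{proof}
For $y\in J:=(2\min u,2\max u)$, let
\[
X=\delta_+\tilde u-y,\qquad Y=y-\delta_+u,\qquad \omega_y(s,t)=X_+^2Y_++X_+Y_+^2 .
\]
Translating $s$ and $t$ by $\pi$ exchanges the regions $\{\delta_+\tilde u>\delta_+u\}$ and $\{\delta_+\tilde u<\delta_+u\}$. So \eqref{eq:trap} gives
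\begin{equation}\label{eq:layer}
\iint T(s-t;\delta_+\tilde u,\delta_+u)=2\int_Jdy\iint\omega_y\,K_{z_2z_2}(s-t,y).
\end{equation}
We claim that, for each $y\in J$,
\begin{equation}\label{eq:claim}
\iint\omega_y\,K_{z_1z_1}(s-t,y)\le0 .
\end{equation}

By uniform approximation, it suffices to prove this with $\omega_y$ replaced by $W=f(X)g(Y)$, where $f$ and $g$ are smooth, nonnegative, nondecreasing, and convex. Since $X_{st}=Y_{st}=0$,
\[
W_{st}=f''g\,X_sX_t+f'g'\,(X_sY_t+X_tY_s)+fg''\,Y_sY_t .
\]
Now $X_s=\tilde u'(s)$ and $Y_s=-u'(s)$ are odd in $s$ and nonpositive in $(0,\pi)$, and the same holds in $t$. Thus $W_{st}$ is odd in each variable and nonnegative in $(0,\pi)^2$. We have $K_{z_1z_1}(s-t,y)=-\partial_s\partial_tK(s-t,y)$. Integrating by parts, with no boundary terms by periodicity and decay, and using Lemma \ref{lem:odd}, we get
\[
\iint W\,K_{z_1z_1}(s-t,y)=-\iint W_{st}\,K(s-t,y)\le0 .
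\]
This proves \eqref{eq:claim}.

In the plane, $K_{z_1z_1}+K_{z_2z_2}=(2+\alpha)^2|z|^{-4-\alpha}$. Hence \eqref{eq:claim} yields
\[
\iint\omega_y\,K_{z_2z_2}(s-t,y)\ge(2+\alpha)^2\iint\frac{\omega_y}{((s-t)^2+y^2)^{2+\alpha/2}} .
\]
The right-hand side is positive, because $\omega_y$ is continuous and nonnegative and $\omega_y(0,0)>0$. The lemma follows from \eqref{eq:layer}.
\end{proof}

\subsection{The interaction of a boundary curve with itself}
Let $k(m)=(1+m^2)^{-1-\alpha/2}$ and $g(m)=\int_0^mk$, so that
\begin{equation}\label{eq:scaling}
K(x,y)=|x|^{-2-\alpha}k(y/|x|),\qquad G(x,y)=|x|^{-1-\alpha}g(y/|x|).
\end{equation}

\begin{lemma}\label{lem:self}
If $AB\le0$ and $|A|,|B|\le\frac54|x|$, then $T(x;A,B)\le0$.
\end{lemma}

\begin{proof}
Put $a=|A/x|$ and $b=|B/x|$. By \eqref{eq:scaling},
\[
T(x;A,B)=|x|^{-\alpha}(a+b)\big\{(a+b)(k(a)+k(b))-2g(a)-2g(b)\big\}.
\]
Since $ak(b)+bk(a)\le a+b$, it is enough to show that
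\begin{equation}\label{eq:onevar}
a(1+k(a))\le2g(a)\qquad\text{for }0<a\le5/4 .
\end{equation}

Fix such an $a$, and let $\gamma=(1+a^2)^{-1/2}$. The function
\[
\sigma(\theta)=\frac{\log(1+\theta^2a^2)}{\log(1+a^2)},\qquad\theta\in[0,1],
\]
takes values in $[0,1]$ and does not depend on $\alpha$. Therefore
\[
F(\kappa)=2\int_0^1\kappa^{\sigma(\theta)}\,d\theta-1-\kappa
\]
is concave in $(0,1]$, with $F(1)=0$. Inequality \eqref{eq:onevar} says that $F(\gamma^{2+\alpha})\ge0$.

We have $\int_0^1(1+\theta^2a^2)^{-3/2}\,d\theta=\gamma$, so
\[
F(\gamma^3)=2\gamma-1-\gamma^3=(1-\gamma)(\gamma^2+\gamma-1).
\]
This is nonnegative, because $\gamma\ge4/\sqrt{41}>(\sqrt5-1)/2$. By concavity $F\ge0$ in $[\gamma^3,1]$, and this interval contains $\gamma^{2+\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moderate}]
As functions of $\operatorname{dist}(s,2\pi\Z)$, $u$ is nondecreasing and $\tilde u$ is nonincreasing. Hence $\delta_-\tilde u\cdot\delta_-u\le0$ for all $s,t\in\R$, and both factors are at most $\frac54|s-t|$ in absolute value. By Lemma \ref{lem:self}, the first integral in Lemma \ref{lem:identity} is nonpositive. By Lemma \ref{lem:cross}, the second is positive. So $Q_u(v)<0$, and $E_u$ is unstable by Lemma \ref{lem:known}.
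\end{proof}

\begin{remark}
Some bound on the slope is needed in Lemma \ref{lem:self}, since $T(x;A,0)>0$ when $|A/x|$ is large. This is the only obstruction in our argument to the full statement in Remark \ref{rem:open}.
\end{remark}

\section{On the slope of nonlocal Delaunay sets}\label{sec:slope}

In this section $M$, $s_0$, and $y_0$ are as in Lemma \ref{lem:der}.

\subsection{Sets of moderate amplitude}

\begin{proposition}\label{prop:ratio}
Let $\alpha\in(0,1)$, and let $E_u$ be a nonlocal Delaunay set with $\max u\le2\min u$. Then $M<5/4$.
\end{proposition}

\begin{proof}
Suppose that $M\ge5/4$, and let $b=\min u$, so that $|u-y_0|\le b$. For $t\ge s_0$, the function $\zeta(t)=M(t-s_0)-(u(t)-y_0)$ is nondecreasing, goes from $0$ to $+\infty$, and satisfies $t-s_0\le(\zeta+b)/M$. Therefore
\[
\int_{s_0}^\infty(M-u')K_-(s_0,t)\,dt\ge\int_0^\infty K\Big(\frac{\zeta+b}M,b\Big)\,d\zeta=\frac{M}{b^{1+\alpha}}\int_0^{\arctan M}\sin^\alpha\theta\,d\theta .
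\]
The same bound holds for the integral over $t<s_0$.

Let $\lambda=0.57$, so that $\lambda\pi/2<\arctan(5/4)=0.896\ldots$. Since $\sin(\lambda\theta)\ge\lambda\sin\theta$ in $[0,\pi/2]$,
\[
\int_0^{\arctan M}\sin^\alpha\theta\,d\theta\ge\lambda^{1+\alpha}\int_0^{\pi/2}\sin^\alpha\theta\,d\theta=\frac{c_\alpha}2\lambda^{1+\alpha}
\]
(this elementary estimate also appears in \cite{Seo1}). So the left-hand side of \eqref{eq:MP} is at least $Mc_\alpha(\lambda/b)^{1+\alpha}$.

On the other hand, $K_+(s_0,t)\le K(t-s_0,2b)$. Together with \eqref{eq:source}, this bounds the right-hand side of \eqref{eq:MP} by
\[
Mc_\alpha(2b)^{-1-\alpha}+\int_{2b}^{3b}y^{-2-\alpha}\,dy\le\Big(Mc_\alpha+\frac13\Big)(2b)^{-1-\alpha}.
\]
It follows that $Mc_\alpha(1.14^{1+\alpha}-1)\le1/3$. But the left-hand side is at least $\frac54\cdot2\cdot0.14=0.35$, a contradiction.
\end{proof}

\subsection{Stable sets as $\alpha\uparrow1$}
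We first show that if the maximal slope is at least $1$, then $u$ rises by a definite amount over a distance comparable to the width of the set.

\begin{lemma}\label{lem:step}
Let $\alpha\in(0,1)$, and let $E_u$ be a nonlocal Delaunay set with $u$ nondecreasing in $[0,\pi]$ and $M\ge1$. Take $s_0\in(0,\pi)$, and let $r=y_0/400$. Then
\[
[s_0-r,s_0+2r]\subset(0,\pi)\qquad\text{and}\qquad u(s_0+r)\ge y_0+\tfrac34r .
\]
\end{lemma}

\begin{proof}
The choice $s_0\in(0,\pi)$ is possible by periodicity, since $u'\le0$ in $[-\pi,0]$. From \eqref{eq:MP} and \eqref{eq:source},
\[
\int_\R(M-u')(K_--K_+)(s_0,t)\,dt\le2\int_\R u'K_+(s_0,t)\,dt\le2y_0^{-1-\alpha},
\]
and the integrand on the left is nonnegative. Let
\[
S=\{t:(t-s_0)^2+(u(t)-y_0)^2\le25r^2\}.
\]
In $S$ we have $K_-\ge(5r)^{-2-\alpha}$ and $K_+\le y_0^{-2-\alpha}\le\frac12(5r)^{-2-\alpha}$. Hence
\begin{equation}\label{eq:flat}
\int_S(M-u')\,dt\le4y_0(5r/y_0)^{2+\alpha}\le100r^2/y_0=r/4 .
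\end{equation}

Let $t_0$ be the first point $t>s_0$ at which $\max\{t-s_0,|u(t)-y_0|\}=r$. Then $[s_0,t_0]\subset S$, and \eqref{eq:flat} gives $M(t_0-s_0)-(u(t_0)-y_0)\le r/4$. Whether $t_0-s_0=r$ or $|u(t_0)-y_0|=r$, we deduce that
\[
u(t_0)-y_0\ge\tfrac34r .
\]

Consider the reflected intervals $[-t_0,-s_0]$ and $[2\pi-t_0,2\pi-s_0]$. On each of them $|u-y_0|\le r$, and the integral of $M-u'$ is at least $u(t_0)-y_0\ge\frac34r$. By \eqref{eq:flat}, neither is contained in $S$. But the first would be if $s_0\le r$, and the second would be if $\pi-s_0\le2r$. This proves the inclusion. By monotonicity, $u(s_0+r)\ge u(t_0)$.
\end{proof}

The equation can only sustain such a rise if $\int u^{-\alpha}$ is at least of order $(1-\alpha)^{-1}$. Stability prevents $u$ from being that small.

\begin{proposition}\label{prop:near1}
There is an absolute constant $\alpha_0\in(0,1)$ with the following property. If $\alpha\in[\alpha_0,1)$ and $E_u$ is a stable nonlocal Delaunay set with $u$ nondecreasing in $[0,\pi]$, then $M<1$.
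\end{proposition}

\begin{proof}
Let $\alpha\ge1/2$ and $\varepsilon=1-\alpha$, and suppose that $M\ge1$. We denote by $c$ and $C$ positive absolute constants. Let $s_0$, $y_0$, and $r$ be as in Lemma \ref{lem:step}, which gives in particular $y_0\le C$. We estimate
\[
I=\int_{\{s\in(0,\pi)\,:\,u(s)<2y_0\}}u^{-\alpha}\,ds
\]
from both sides.

\proofstep{Step 1. The lower bound $I\ge c\,\varepsilon^{-1}y_0^{1-\alpha}$}
We multiply \eqref{eq:EL} by $\psi=(2y_0-u)_+$ and use \eqref{eq:sym}. Since $h>0$ and
\[
N_+(s)\le\int_{u(s)}^\infty\int_\R K(x,y)\,dx\,dy=\frac{c_\alpha}{\alpha}\,u(s)^{-\alpha},
\]
we obtain
\begin{equation}\label{eq:energy}
-\frac12\iint\delta_-\psi\;G(s-t,\delta_-u)\le\int_{-\pi}^\pi\psi N_+\,ds\le Cy_0I .
\end{equation}

The function $\psi$ is a nonincreasing, $1$-Lipschitz function of $u$. Hence, by \eqref{eq:scaling},
\[
-\delta_-\psi\;G(s-t,\delta_-u)\ge|s-t|^{-\alpha}\,m\,g(m)\ge0,\qquad m=\frac{|\delta_-\psi|}{|s-t|}.
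\]
Moreover $mg(m)\ge\frac15(m-\frac14)$ for all $m\ge0$, because $g$ is increasing and $g(1/4)\ge1/5$.

Take $t=s+x$ with $0<x<r$. By Lemma \ref{lem:step},
\[
\int_{s_0-x}^{s_0+r}\{\psi(s)-\psi(s+x)\}\,ds=\int_{s_0-x}^{s_0}\psi-\int_{s_0+r}^{s_0+r+x}\psi\ge\tfrac34rx .
\]
Thus the integral of $mg(m)$ over $s\in(s_0-x,s_0+r)$ is at least $\frac15(\frac34r-\frac14\cdot2r)=r/20$. The left-hand side of \eqref{eq:energy} is then at least
\[
\frac r{40}\int_0^rx^{-\alpha}\,dx=\frac{r^{2-\alpha}}{40\,\varepsilon},
\]
and the lower bound follows.

\proofstep{Step 2. The upper bound $I\le C\varepsilon^{-3/4}y_0^{1-\alpha}$}
By stability, $Q_u(\cos)\ge0$. Since $K_-\le|s-t|^{-2-\alpha}$, this gives
\begin{equation}\label{eq:cos}
\iint(\cos s+\cos t)^2K_+\le2\pi\int_\R\frac{\min\{x^2,4\}}{|x|^{2+\alpha}}\,dx\le\frac C\varepsilon .
\end{equation}
For $0<\lambda\le2y_0$, let $\ell(\lambda)=\frac1\pi|\{s\in(0,\pi):u(s)<\lambda\}|\in[0,1]$. By monotonicity, $u<\lambda$ in $(0,\ell)$. The set $\{(s,t)\in(0,\ell)^2:|s-t|\le\lambda\}$ has measure at least $\ell\min\{\ell,\lambda\}$. On it, $\cos s+\cos t\ge1$ and $K_+\ge c\lambda^{-2-\alpha}$. So \eqref{eq:cos} implies
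\[
\ell\min\{\ell,\lambda\}\le C\varepsilon^{-1}\lambda^{2+\alpha}.
\]
As $\lambda\le C$ and $\alpha\ge1/2$, either $\ell\le C\varepsilon^{-1}\lambda^{3/2}$ or $\ell\le C\varepsilon^{-1/2}\lambda^{5/4}$. In the first case we use that $\ell\le\ell^{3/4}$. In both cases,
\[
\ell(\lambda)\le C\varepsilon^{-3/4}\lambda^{9/8}.
\]
Splitting $I$ according to the dyadic size of $u$, we conclude that
\[
I\le\pi\sum_{j\ge0}(2^{-j}y_0)^{-\alpha}\,\ell(2^{1-j}y_0)\le C\varepsilon^{-3/4}y_0^{9/8-\alpha}\sum_{j\ge0}2^{-j/8}\le C\varepsilon^{-3/4}y_0^{1-\alpha}.
\]

\medskip
The two steps give $\varepsilon^{-1/4}\le C$, which is false for $\alpha$ close enough to $1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Case \textit{(1)} is Proposition \ref{prop:mono}. In the other two cases we may therefore assume that $u$ is nondecreasing in $[0,\pi]$. Case \textit{(2)} is then Proposition \ref{prop:moderate}, and case \textit{(3)} reduces to \textit{(2)} by Proposition \ref{prop:ratio}.
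\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near1}]
Let $\alpha_0$ be as in Proposition \ref{prop:near1}, let $\alpha\ge\alpha_0$, and let $E_u$ be stable. By Proposition \ref{prop:mono} we may assume that $u$ is nondecreasing in $[0,\pi]$. Then $\max|u'|<1$ by Proposition \ref{prop:near1}, so $u$ is constant by Proposition \ref{prop:moderate}. Finally, the band of radius $R$ is stable if and only if $R\ge R_1$, by \cite[Proposition 3.5]{Bru}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
If $\|u-R\|_{L^\infty}\le R/3$, then $\max u\le2\min u$. The first claim thus follows from Theorem \ref{thm:all} and the same characterization of stable bands. By \cite[Theorem 1.3]{Bru}, the generatrix of $E_1(a)$ is nonconstant for $a\ne0$ and converges uniformly to $R_1$ as $a\to0$. This gives the second claim.
\end{proof}

\end{document}
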